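\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Correlation Decay up to Uniqueness from Two Tangent Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Lu and Yin that a two-state anti-ferromagnetic spin system has strong spatial mixing on all graphs of maximum degree at most $\Delta$ exactly when it satisfies the strict uniqueness condition on all regular trees of degree up to $\Delta$. The proof covers hard and soft constraints, allows $\Delta=\infty$, and yields the accompanying FPTAS for the partition function.

The core of the theorem is a contraction inequality for the tree recursion. Its known proof reduces to one variable and then analyzes an implicitly defined maximizer. We obtain the inequality by adding tangent-line bounds at the fixed point of the recursion, one for the parent and one for each child. No optimization or case analysis is needed.
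\end{abstract}

\section{Introduction}
A two-state spin system colors the vertices of a graph blue or green at random. A coloring receives a factor $\lambda$ for each blue vertex, $\beta$ for each edge with two blue ends, and $\gamma$ for each edge with two green ends. Its probability is proportional to the product of these factors, and the sum of all the products is the partition function. The system is anti-ferromagnetic when $\beta\gamma<1$.

Strong spatial mixing means that recoloring distant vertices has an exponentially small effect on a given vertex, whatever colors have been fixed nearby. On a regular tree, a necessary condition is that the fixed point of a one-variable recursion be strictly stable. This is the \emph{uniqueness condition}. Weitz~\cite{Weitz} showed that for the hardcore model it is also sufficient, on all graphs with the same degree bound. Sinclair, Srivastava and Thurley~\cite{SST} did the same for the anti-ferromagnetic Ising model, and Li, Lu and Yin~\cite{LLY13} settled the general case, where the condition must be imposed at every degree up to the bound.

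The difficulty is that the hypothesis concerns one derivative at one point, while the conclusion concerns arbitrary unequal inputs to the recursion. We show that convexity leads directly from the first to the second.

\subsection{Our results}
We reprove the two main theorems of~\cite{LLY13}. As in that paper, \emph{up-to-$\Delta$ uniqueness} is the strict condition on all regular trees of degree at most $\Delta$ (Definition~\ref{def:unique}).

\begin{theorem}[Li, Lu and Yin]\label{thm:ssm}
Let $2\le\Delta\le\infty$. Anti-ferromagnetic parameters $(\beta,\gamma,\lambda)$ give strong spatial mixing on the graphs of maximum degree at most $\Delta$ if and only if they are up-to-$\Delta$ unique.
\end{theorem}

\begin{theorem}[Li, Lu and Yin]\label{thm:fptas}
Let $2\le\Delta\le\infty$, and fix anti-ferromagnetic parameters that are up-to-$\Delta$ unique. Then the partition function has an FPTAS on the graphs of maximum degree at most $\Delta$.
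\end{theorem}

The case $\Delta=\infty$ is that of all finite graphs. Our only outside tool is Weitz's reduction from graphs to trees, whose short proof is recalled in Appendix~\ref{app:saw}.

\subsubsection{The two tangent lines}
On a tree, the odds $y$ that a vertex is blue are computed from the odds $x_i$ at its $d$ children by a recursion of the form $\log y=\log\lambda+\sum_i\log g(x_i)$. A small error in $\log x_i$ reaches $\log y$ multiplied by $-h(x_i)$, for an explicit function $h$. Our proof rests on the following pair of facts:
\begin{center}
$h(x)$ is a concave function of $\log g(x)$,\qquad and\qquad $1/h(x)$ is a convex function of $\log x$.
\end{center}
Take both tangent lines at the fixed point $\hat x$. The first bounds $\sum_i h(x_i)/h(\hat x)$ from above, and the second bounds $1/h(y)$ from below. By the recursion, the two bounds have the same linear term. Their constant terms are $d$ and $1/h(\hat x)$, and the uniqueness condition is precisely $d<1/h(\hat x)$. Hence
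\[
h(y)\sum_{i=1}^d h(x_i)\le h(\hat x)<\frac1d .
\]
One application of Cauchy--Schwarz turns this into the decay of errors.

\subsubsection{Comparison with the earlier proof}
The displayed inequality is implicit in~\cite{LLY13}. It is proved there in four steps: reduce to equal inputs; differentiate the resulting contraction rate to get an equation for its maximizer; use that equation to replace the rate by an auxiliary function; and compare the values of the auxiliary function at the maximizer and at the fixed point, in two cases. The tangent lines replace all four steps and give the same constant.

The rest of the argument is also shorter. We interpolate once, at the boundary, instead of propagating intervals through a change of variables. One estimate (Lemma~\ref{lem:cut}) then gives both theorems for bounded and unbounded degrees together. No formulas for the uniqueness thresholds are needed.

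\subsection{Related works}
The closest work is~\cite{LLY13}, and we keep two of its ideas. First, we weight errors in $\log x$ by $\sqrt{h(x)}$. This is the potential of~\cite{LLY13}, in the form identified by Chen, Liu and Vigoda~\cite{CLV}. Second, the formula for $h$ in terms of $g$ appears in the symmetrization step of~\cite{LLY13}, where its concavity is used through the AM--GM inequality. Tangent-line bounds are a classical device. To our knowledge, what is new is to pair this concavity with the convexity of $1/h$, and to observe that the slopes match at the fixed point.

Squared errors were propagated along the tree by Sinclair, Srivastava and Yin~\cite{SSY} for the hardcore model, and squared influences by Chen, Chen, Liu and Zhang~\cite{CCLZ} for general anti-ferromagnetic two-state systems. Truncating the tree sooner below vertices of high degree is the computationally efficient correlation decay of~\cite{LLY12,LLY13}. Our truncation rule is a version of it.

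The later treatments that we know of the full up-to-$\Delta$ uniqueness region either import the contraction inequality~\cite{CLV,DT} or again symmetrize and locate the maximizer~\cite{ShaoSun}. Chen, Ju, Miao, Yin and Zhang~\cite{CJMYZ} use control functions to get a tight spectral independence bound, when $\gamma<1$ or the graph is regular. Shao and Ye~\cite{ShaoYe} derive strong spatial mixing by a different route, which takes a zero-free region of the partition function as its input. For hardness of approximation beyond uniqueness, see~\cite{SlySun,GSV}.

\section{Definitions and preliminaries}
Let $G=(V,E)$ be a finite graph. A configuration $\sigma:V\to\{\text{blue},\text{green}\}$ with $k$ blue vertices, $b$ blue--blue edges and $b'$ green--green edges has weight $w(\sigma)=\lambda^k\beta^b\gamma^{b'}$. The partition function is $Z(G)=\sum_\sigma w(\sigma)$, and the Gibbs measure gives $\sigma$ probability $w(\sigma)/Z(G)$. Throughout, the parameters are \emph{anti-ferromagnetic}:
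\[
0\le\beta\le\gamma,\qquad \gamma>0,\qquad \beta\gamma<1,\qquad \lambda>0 .
\]
The ordering $\beta\le\gamma$ is a choice of names for the colors. It implies $\beta<1$. Constants may depend on $\beta,\gamma,\lambda$ and $\Delta$.

\subsection{Correlation decay}
Let $\sigma$ be a coloring of a set $\Lambda\subseteq V$. The vertices of $\Lambda$ are \emph{fixed} and the others are \emph{free}. Write $p_v^\sigma$ for the probability that $v$ is blue given $\sigma$. In computing it we omit the factors that involve only fixed vertices. The all-green extension of $\sigma$ then has positive weight, so $p_v^\sigma$ is defined for every $\sigma$, even when $\beta=0$.

\begin{definition}
The system has \emph{strong spatial mixing} on a family of graphs if there are constants $A$ and $0<\rho<1$ such that
\[
|p_v^\sigma-p_v^\tau|\le A\rho^{\dist(v,S)}
\]
for every graph in the family, every vertex $v$, and all colorings $\sigma,\tau$ of a common vertex set, where $S$ is the set on which they disagree.
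\end{definition}

We work with the odds $R=p/(1-p)\in[0,\infty]$, noting that $|p-p'|\le|R-R'|$ for finite odds. In a rooted tree, let $R_u$ be the odds of $u$ in its own subtree. A fixed vertex has $R_u=\infty$ if it is blue and $R_u=0$ if it is green. A free vertex with children $u_1,\dots,u_d$, where $d\ge0$, has
\begin{equation}\label{eq:rec}
R_u=\lambda\prod_{i=1}^d g(R_{u_i}),\qquad\text{where}\quad g(x)=\frac{\beta x+1}{x+\gamma}.
\end{equation}
The function $g$ decreases strictly from $g(0)=1/\gamma$ to $g(\infty)=\beta$. In particular, \eqref{eq:rec} gives $R_u\le\lambda\gamma^{-d}$.

\begin{theorem}[Weitz~\cite{Weitz}]\label{thm:saw}
Let $G$ have $n$ vertices and maximum degree at most $\Delta$, let $\Lambda\subseteq V$, and let $v\notin\Lambda$. There is a finite rooted tree $T$, in which some non-root leaves are fixed and all other vertices are free, with the following properties.
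\begin{enumerate}
\item The root has at most $\Delta$ children, and every other vertex has fewer than $\Delta$. No vertex has more than $n$ children.
\item Every coloring $\sigma$ of $\Lambda$ induces a coloring of the fixed leaves, under which \eqref{eq:rec} gives the value $p_v^\sigma/(1-p_v^\sigma)$ at the root.
\item Colorings of $\Lambda$ that disagree only on $S$ induce the same colors at all depths less than $\dist(v,S)$.
\item The tree and its coloring can be explored from the root in time polynomial in $n$ per vertex.
\end{enumerate}
\end{theorem}

\subsection{The uniqueness condition}
The sensitivity of \eqref{eq:rec} to one child, on a logarithmic scale, is
\begin{equation}\label{eq:h}
h(x)=-\frac{\mathrm d\log g(x)}{\mathrm d\log x}
=\frac{(1-\beta\gamma)x}{(\beta x+1)(x+\gamma)}
\le\min\Big\{1,\frac x\gamma\Big\}.
\end{equation}
This function is positive on $(0,\infty)$ and extends continuously to $[0,\infty]$. For $d\ge1$, the decreasing function $f_d(x)=\lambda g(x)^d$ has a unique positive fixed point $\hat x_d$. Put
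\[
\theta_d=|f_d'(\hat x_d)|=d\,h(\hat x_d).
\]

\begin{definition}[\cite{LLY13}]\label{def:unique}
The parameters are \emph{up-to-$\Delta$ unique} if $\theta_d<1$ for every integer $1\le d<\Delta$.
\end{definition}

The next lemma names the two constants used later. It needs an argument only when $\Delta=\infty$.

\begin{lemma}\label{lem:const}
Under up-to-$\Delta$ uniqueness there are constants $c,M>0$ such that, for integers $d$,
\[
\theta_d\le(2d)^{-2c}\quad(1\le d<\Delta)
\qquad\text{and}\qquad
(d+1)\lambda\gamma^{-d}\le M\quad(0\le d\le\Delta).
\]
\end{lemma}
\begin{proof}
Let $\Delta=\infty$. Since $g(\infty)=\beta<1$, there is a finite $B\ge\lambda$ with $g(B)\le1$. Then $f_d(B)\le B$, so $\hat x_d\le B$ for all $d$. The condition $\theta_d<1$ now gives $d\hat x_d<K$, where $K=(\beta B+1)(B+\gamma)/(1-\beta\gamma)$.

If $\gamma\le1$, then $g(x)\ge1/(1+x)\ge e^{-x}$, so $K/d>\hat x_d=\lambda g(\hat x_d)^d\ge\lambda e^{-K}$ for all $d$, which is impossible. Thus $\gamma>1$, and $M$ exists. Moreover $\theta_d\le d\hat x_d/\gamma\le d\lambda\gamma^{-d-1}$, which is at most $1/(2d)$ for all but finitely many $d$. Choose $c\le1/2$ small enough to cover the exceptions.
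\end{proof}

\section{The strong spatial mixing on general graphs}
This section proves Theorem~\ref{thm:ssm}. We first state the contraction inequality and deduce the theorem from it. Its proof follows.

\begin{lemma}\label{lem:key}
Let $d\ge1$ and suppose that $\theta_d\le1$. For all $x_1,\dots,x_d\in[0,\infty]$ and $y=\lambda\prod_i g(x_i)$,
\[
h(y)\sum_{i=1}^d h(x_i)\le\frac{\theta_d}{d}.
\]
\end{lemma}

Let $T$ be the tree of Theorem~\ref{thm:saw}, and let $d_a$ be the number of children of a vertex $a$. Define the \emph{cost} of a non-root vertex $u$ by
\[
\pi(u)=\prod_{a}(2d_a),
\]
where $a$ runs over the vertices strictly between the root and $u$. A \emph{cut} is a set $L$ of free non-root vertices, none of which is an ancestor of another. To \emph{evaluate $T$ from $L$}, delete everything below $L$, give each vertex of $L$ a value in $[0,M]$, color the remaining fixed leaves, and apply \eqref{eq:rec} at all other vertices. The true value at a free vertex lies in $[0,M]$ by Lemma~\ref{lem:const}, so the true value at the root comes from one such evaluation.

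\begin{lemma}\label{lem:cut}
Assume up-to-$\Delta$ uniqueness, and let $L$ be a cut whose vertices all have cost at least $W>0$. If two evaluations from $L$ agree on the remaining fixed leaves, their values at the root differ by at most $CW^{-c}$, where $C=2M\sqrt{M/\gamma}$.
\end{lemma}
\begin{proof}
Join the two evaluations by evaluations $R_u(t)$, $0\le t\le1$, in which $\sqrt{R_u(t)}$ is affine in $t$ for each $u\in L$. By induction from the leaves, each $R_u$ is either constant, or continuous on $[0,1]$ and positive, finite and differentiable on $(0,1)$. (A factor in \eqref{eq:rec} vanishes only when $\beta=0$ and the child is fixed blue. The parent is then constantly $0$.)

Fix $t\in(0,1)$. Put $D_u=R_u'/R_u$, with $D_u=0$ if $R_u$ is constant, and measure the error at $u$ by
\[
E_u=h(R_u)\,D_u^2 .
\]
For $u\in L$, the bound $h(x)\le x/\gamma$ gives $E_u\le\frac4\gamma\big((\sqrt{R_u})'\big)^2\le4M/\gamma$.

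Let $u\notin L$ be non-constant, with children $u_1,\dots,u_d$. Differentiating \eqref{eq:rec} gives $D_u=-\sum_i h(R_{u_i})D_{u_i}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
D_u^2\le\Big(\sum_{i=1}^d h(R_{u_i})\Big)\Big(\sum_{i=1}^d E_{u_i}\Big).
\end{equation}
If $u$ is not the root, then $1\le d<\Delta$. Multiplying by $h(R_u)$ and applying Lemmas~\ref{lem:key} and~\ref{lem:const}, we get
\begin{equation}\label{eq:contract}
E_u\le\frac{\theta_d}{d}\sum_{i=1}^dE_{u_i}\le(2d)^{-2c}\max_i E_{u_i}.
\end{equation}
Start at any child of the root with positive error, and repeatedly move to a child of largest error. The path ends in $L$, since all other leaves are constant. Applying \eqref{eq:contract} along it shows that every child of the root has error at most $(4M/\gamma)W^{-2c}$.

Finally, let the root $r$ have $d\le\Delta$ children. By \eqref{eq:cs} and $h\le1$,
\[
|R_r'|=R_r|D_r|\le\lambda\gamma^{-d}\cdot d\cdot2\sqrt{M/\gamma}\;W^{-c}\le CW^{-c}.
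\]
This holds for every $t\in(0,1)$, so $|R_r(1)-R_r(0)|\le CW^{-c}$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:ssm}.}
Assume up-to-$\Delta$ uniqueness. Let $\sigma,\tau$ disagree on $S$, and put $\ell=\dist(v,S)$. We may assume that $v$ is free and $2\le\ell<\infty$, since in the other cases the marginals are equal or the bound holds by enlarging $A$. Let $L$ be the set of free vertices of $T$ at depth $\ell-1$. Each has cost at least $2^{\ell-2}$. By Theorem~\ref{thm:saw}, $\sigma$ and $\tau$ give two evaluations from $L$ that agree on the remaining fixed leaves. Lemma~\ref{lem:cut} yields
\[
|p_v^\sigma-p_v^\tau|\le C\,2^{-c(\ell-2)}.
\]

Conversely, assume strong spatial mixing with rate $\rho$, and let $1\le d<\Delta$. Take the complete $d$-ary tree of depth $\ell\ge1$, and fix its leaves all green or all blue. The odds at the root are the iterates $f_d^{\ell}(0)$ and $f_d^{\ell}(\infty)$. Both are at most $\lambda\gamma^{-d}$, so they differ by $O(\rho^\ell)$. By monotonicity $\hat x_d$ lies between them, and therefore $\delta_\ell=|f_d^\ell(0)-\hat x_d|=O(\rho^\ell)$. Since $f_d$ is injective, $\delta_\ell$ is never zero. Hence $\delta_{\ell+1}/\delta_\ell\to|f_d'(\hat x_d)|=\theta_d$, which forces $\theta_d\le\rho<1$. \qed

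\subsection*{Proof of Lemma~\ref{lem:key}.}
By continuity we may take all $x_i\in(0,\infty)$. Write $\hat x=\hat x_d$. For $x\in(0,\infty)$ we have
\[
\frac1{h(x)}=\frac{1+\beta\gamma+\beta x+\gamma/x}{1-\beta\gamma},
\qquad\qquad
h(x)=\frac{1+\beta\gamma-\gamma g(x)-\beta/g(x)}{1-\beta\gamma}.
\]
The first identity is \eqref{eq:h} expanded. The second follows by multiplying $1-\gamma g(x)=\frac{(1-\beta\gamma)x}{x+\gamma}$ by $1-\beta/g(x)=\frac{1-\beta\gamma}{\beta x+1}$.

Thus $1/h$ is a convex function of $s=\log x$, and $h$ is a concave function of $z=\log g(x)$. Since $\mathrm dz/\mathrm ds=-h$, their slopes are related by
\[
\frac{\mathrm d(1/h)}{\mathrm ds}=-\frac1{h^2}\,\frac{\mathrm dh}{\mathrm ds}=\frac1h\,\frac{\mathrm dh}{\mathrm dz}.
\]
Let $\kappa$ be this common value at $x=\hat x$. The tangent lines there give
\[
\frac{h(x_i)}{h(\hat x)}\le1+\kappa\log\frac{g(x_i)}{g(\hat x)}
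\qquad\text{and}\qquad
\frac1{h(\hat x)}+\kappa\log\frac y{\hat x}\le\frac1{h(y)} .
\]
We have $\prod_i\big(g(x_i)/g(\hat x)\big)=y/\hat x$ because $\hat x$ is the fixed point, and $d\le1/h(\hat x)$ because $\theta_d\le1$. Summing over $i$,
\[
\sum_{i=1}^d\frac{h(x_i)}{h(\hat x)}
\;\le\; d+\kappa\log\frac y{\hat x}
\;\le\;\frac1{h(\hat x)}+\kappa\log\frac y{\hat x}
\;\le\;\frac1{h(y)}.
\]
Since $h(\hat x)=\theta_d/d$, this is the lemma. \qed

\subsection*{Regular trees.}
Inequality \eqref{eq:contract} uses $\theta_d$ only when some free non-root vertex has exactly $d$ children. On the infinite $\Delta$-regular tree the only such value is $d=\Delta-1$. So on that tree the single condition $\theta_{\Delta-1}<1$ gives strong spatial mixing, as was also observed in~\cite{LLY13}.

\section{Algorithmic implications}
We now prove Theorem~\ref{thm:fptas}, with one algorithm for finite and infinite $\Delta$. Let $G$ have $n$ vertices. We count arithmetic operations. For rational parameters, all numbers involved have bit length polynomial in $n$ and the size of the explored tree.

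\paragraph{Estimating a marginal.}
Given a free vertex $v$, a coloring $\sigma$ of the fixed vertices, and $0<\delta<1$, choose an integer $W=O(\delta^{-1/c})$ with $CW^{-c}\le\delta$. Explore $T$ from the root, and do not expand any free non-root vertex of cost at least $W$. The free vertices at which this rule stops the search form a cut $L$. Evaluate $T$ from $L$, using the value $0$ on $L$ and the colors induced by $\sigma$ on the fixed leaves. By Lemma~\ref{lem:cut}, this determines $p_v^\sigma$ to within $\delta$.

To bound the work, sum $1/\pi(u)$ level by level. The sum at depth $1$ is at most $n$. The children of a non-root vertex $u$ together contribute at most $1/(2\pi(u))$, so each level contributes at most half as much as the one before. The total is therefore at most $2n$, and at most $2nW$ vertices have cost less than $W$. Only these and the root are expanded, and each has at most $n$ children. The explored tree has $O(n^2W)=O(n^2\delta^{-1/c})$ vertices.

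\paragraph{Estimating the partition function.}
The remaining step is the standard self-reduction. Given $0<\epsilon<1$, put $\delta=\epsilon/(4n)$. Fix the vertices one at a time. At step $i$, estimate the marginal of the $i$-th vertex given the earlier choices, and give it a color whose estimated probability $q_i$ is at least $1/2$. The true conditional probability $p_i$ of that color satisfies $|p_i/q_i-1|\le2\delta$, and in particular is positive. The final configuration $\sigma$ has $w(\sigma)/Z(G)=\prod_ip_i$. Output $\widehat Z=w(\sigma)/\prod_iq_i$. Then
\[
1-\epsilon\le(1-2\delta)^n\le\frac{\widehat Z}{Z(G)}\le(1+2\delta)^n\le1+\epsilon ,
\]
and the running time is polynomial in $n$ and $1/\epsilon$. \qed

\paragraph{Heterogeneous fields.}
The functions $g$ and $h$ do not involve $\lambda$, and Lemma~\ref{lem:key} is applied to one vertex at a time. Strong spatial mixing and the FPTAS therefore persist when each vertex takes its own field from a fixed finite set of up-to-$\Delta$ unique values. One uses the smallest $c$ and the largest $M$ over that set.

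\begin{thebibliography}{99}

\bibitem{CCLZ}
X.~Chen, Z.~Chen, K.~Liu and X.~Zhang.
Subquadratic counting via perfect marginal sampling.
arXiv:2604.02235, 2026.

\bibitem{CJMYZ}
X.~Chen, Z.~Ju, T.~Miao, Y.~Yin and X.~Zhang.
Edge-tilting field dynamics: rapid mixing at the uniqueness threshold and optimal mixing for Swendsen--Wang dynamics.
arXiv:2604.10525, 2026.

\bibitem{CLV}
Z.~Chen, K.~Liu and E.~Vigoda.
Rapid mixing of Glauber dynamics up to uniqueness via contraction.
In \emph{FOCS}, 2020. arXiv:2004.09083.

\bibitem{DT}
E.~Davies and B.~Tan.
Perfect marginal sampling throughout strict tree uniqueness.
arXiv:2612.19537, 2026.

\bibitem{GSV}
A.~Galanis, D.~\v{S}tefankovi\v{c} and E.~Vigoda.
Inapproximability of the partition function for the antiferromagnetic Ising and hard-core models.
\emph{Combinatorics, Probability and Computing} 25, 2016.

\bibitem{LLY12}
L.~Li, P.~Lu and Y.~Yin.
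Approximate counting via correlation decay in spin systems.
In \emph{SODA}, 2012.

\bibitem{LLY13}
L.~Li, P.~Lu and Y.~Yin.
Correlation decay up to uniqueness in spin systems.
In \emph{SODA}, 2013. arXiv:1111.7064, revised 2021.

\bibitem{ShaoSun}
S.~Shao and Y.~Sun.
Contraction: a unified perspective of correlation decay and zero-freeness of 2-spin systems.
arXiv:1909.04244, 2019.

\bibitem{ShaoYe}
S.~Shao and X.~Ye.
Strong spatial mixing for general 2-spin systems: a unified approach from zero-freeness.
arXiv:2401.09317, revised 2026.

\bibitem{SST}
A.~Sinclair, P.~Srivastava and M.~Thurley.
Approximation algorithms for two-state anti-ferromagnetic spin systems on bounded degree graphs.
In \emph{SODA}, 2012. arXiv:1107.2368.

\bibitem{SSY}
A.~Sinclair, P.~Srivastava and Y.~Yin.
Spatial mixing and approximation algorithms for graphs with bounded connective constant.
In \emph{FOCS}, 2013. arXiv:1308.1762.

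\bibitem{SlySun}
A.~Sly and N.~Sun.
The computational hardness of counting in two-spin models on $d$-regular graphs.
In \emph{FOCS}, 2012.

\bibitem{Weitz}
D.~Weitz.
Counting independent sets up to the tree threshold.
In \emph{STOC}, 2006.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:saw} (Weitz's tree)}\label{app:saw}
We recall Weitz's argument in a form that covers $\beta=0$. We use induction on the number of free vertices, and build the tree so that its root has exactly $\deg(v)$ children.

Let $v_1,\dots,v_m$ be the free neighbors of $v$, and let $v_{m+1},\dots,v_d$ be its fixed neighbors, with odds $R_{m+1},\dots,R_d\in\{0,\infty\}$. For $0\le k\le m$, form $G_k$ by deleting $v$ and attaching a new fixed pendant vertex to each $v_j$ with $j\le m$. This pendant is blue if $j\le k$ and green otherwise. Let $Z_k>0$ be the total weight of the colorings of the free vertices of $G_k$, omitting as before the factors that involve only fixed vertices. Then
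\[
\frac{p_v^\sigma}{1-p_v^\sigma}
=\lambda\,\frac{Z_m}{Z_0}\prod_{j>m}g(R_j)
=\lambda\prod_{i=1}^m\frac{Z_i}{Z_{i-1}}\prod_{j>m}g(R_j).
\]
The instances $G_i$ and $G_{i-1}$ differ only in the color of the new pendant at $v_i$. Let $H_i$ be either of them with that pendant removed, and let $R_i$ be the odds of $v_i$ in $H_i$. Summing over the color of $v_i$ gives
\[
\frac{Z_i}{Z_{i-1}}=\frac{\beta R_i+1}{R_i+\gamma}=g(R_i).
\]
Let $T$ consist of a free root, joined to the roots of the trees for $(H_1,v_1),\dots,(H_m,v_m)$ and to one fixed leaf for each of $v_{m+1},\dots,v_d$. This gives property~2.

No degree increases in passing from $G$ to $H_i$, and the degree of $v_i$ drops by one. This gives property~1. The colors of the pendants do not depend on $\sigma$, and $\dist_{H_i}(v_i,S)\ge\dist_G(v,S)-1$. This gives property~3. Finally, each branch of the construction has at most $n$ steps, and each step adds at most $n$ pendants. So every instance has $O(n^2)$ vertices, which gives property~4. \qed

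\end{document}
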